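\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem*{mainagain}{Theorem A}
\newtheorem*{regagain}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cR}{\mathcal R}

\title{Planar rigidity from the two paths theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of MacManus's theorem that a connected, locally finite, quasi-transitive graph is quasi-isometric to a planar graph whenever it is quasi-isometric to a graph with no countable clique minor. The proof uses neither the graph minor structure theorem nor any accessibility theorem, and obtains planarity from the classical two paths theorem. It also removes the accessibility hypothesis from the corresponding result for regular maps.
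\end{abstract}

\maketitle

\section{Introduction}

An infinite graph with many symmetries tends either to be close to planar or to contain the countable clique $K_\omega$ as a minor. Thomassen \cite{Tho92} proved such a dichotomy for locally finite, vertex-transitive graphs with one end. Esperet, Giocanti, and Legrand-Duchesne \cite{EGL24} later described all locally finite, quasi-transitive graphs without a $K_\omega$ minor, and Esperet--Giocanti \cite{EG24} deduced that these are quasi-isometric to planar graphs. Recently, MacManus \cite{Mac26} showed that the symmetry and the excluded minor may belong to different graphs in the same quasi-isometry class.

\begin{alphtheorem}[MacManus]\label{thm:main}
Let $\Gamma$ be a connected, locally finite, quasi-transitive graph. If some graph quasi-isometric to $\Gamma$ has no $K_\omega$ minor, then some graph quasi-isometric to $\Gamma$ is planar.
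\end{alphtheorem}

The proof in \cite{Mac26}, which is the only one we know of, rests on two deep results. One is the Diestel--Thomas structure theorem \cite{DT99}, itself built on the graph minor structure theorem \cite{RS03}. Its vortices are then handled using Grohe's theorem on local tree-width \cite{Gro03}. The other is the accessibility of quasi-transitive graphs which are quasi-isometric to planar graphs, the main result of \cite{Mac23}.

Here we prove Theorem~\ref{thm:main} without any of these. No surfaces or vortices appear, and we never need to know whether $\Gamma$ is accessible. Apart from textbook facts, we use four classical results, all stated in Section~\ref{sec:prelim}: the two paths theorem, the Dicks--Dunwoody structure tree, the Thomassen--Woess finiteness lemma for cuts, and the Kr\"on--M\"oller criterion for being quasi-isometric to a tree. The last three also underlie the original proof.

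A map between connected bounded-degree graphs is \emph{regular} if it is Lipschitz and its fibres have bounded size. Following Benjamini--Schramm \cite{BS96}, a graph is \emph{almost planar} if it has a regular map to a bounded-degree planar graph. A small change to our argument gives the following.

\begin{alphtheorem}\label{thm:regular}
Let $\Gamma$ be a connected, locally finite, quasi-transitive graph. If $\Gamma$ has a regular map to a bounded-degree graph with no $K_\omega$ minor, then $\Gamma$ is almost planar.
\end{alphtheorem}

In \cite{Mac26} this is proved under either of two additional assumptions: that $\Gamma$ is accessible, or that the target excludes a finite minor.

\subsection{Outline}

The main step involves no symmetry. We show that a locally finite graph with a thick end and no $K_\omega$ minor has arbitrarily large balls which are planar, up to pieces attached along at most three vertices (Theorem~\ref{thm:balls}). To see this, take many disjoint rays in the end. Since there is no $K_\omega$ minor, many of them run side by side and form a wide strip whose two boundary rays cannot be made to cross. The two paths theorem applies to this strip.

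Three vertices of the target correspond to at most $k$ edges of $\Gamma$, where $k$ depends only on the quasi-isometry constant and the degree of $\Gamma$. We therefore split $\Gamma$ once, along its cuts of size at most $k$. In each part, the pieces attached along three vertices have bounded size and can be ignored. Translating the planar balls to a common centre and taking a limit gives a planar model of the part, and we join these models by bridges.

The scheme of splitting $\Gamma$, taking limits and regluing comes from \cite{Mac26}; for the regluing, see also \cite{EG24}. There, the size of the cuts depends on a structural decomposition of the target and may vary from end to end, which is why accessibility is needed. Our treatment of rays is based on the ray graphs of Bowler, Elbracht, Erde, Gollin, Heuer, Pitz, and Teegen \cite{BEE23}, who use them to find either a $K_\omega$ minor or a long row of rays. Playing crossings against planarity is the idea behind the flat wall theorem \cite{RS95,KTW18}, of which Theorem~\ref{thm:balls} is an easy relative. What is new is the direct route to planar balls, and the observation that it allows one value of $k$ to serve for all ends.

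\section{Preliminaries}\label{sec:prelim}

This section fixes notation, states the results we quote, and proves two routine lemmas.

\subsection{Graphs}

Graphs are simple, and we identify components with their vertex sets. For $A\subseteq V(G)$, let $N_G(A)$ be the set of vertices outside $A$ with a neighbour in $A$; these are the \emph{neighbours} of $A$. Let $\delta_G A$ be the set of edges with exactly one endpoint in $A$, and let $B_G(A,r)$ be the set of vertices at distance at most $r$ from $A$. A graph is \emph{quasi-transitive} if its vertices fall into finitely many orbits under automorphisms.

We use Menger's theorem freely, as well as the fact that a countable graph is planar if all its finite subgraphs are \cite{DS54}. Attaching leaves to a countable graph preserves both planarity and the absence of a $K_\omega$ minor.

\subsection{Coarse geometry}

A map $f\colon V(\Gamma)\to V(\Lambda)$ between connected graphs is a \emph{quasi-isometry} if, for some integer $\lambda\geq1$, every vertex of $\Lambda$ is within distance $\lambda$ of the image and
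\[
\lambda^{-1}d_\Gamma(u,v)-\lambda\leq d_\Lambda(f(u),f(v))\leq\lambda d_\Gamma(u,v)+\lambda
\]
for all $u,v$. Two connected graphs $G,H$ on the same vertex set are \emph{$c$-comparable} if $d_G\leq c\,d_H$ and $d_H\leq c\,d_G$, and \emph{comparable} if this holds for some $c$. It suffices to check these inequalities on the edges of $H$ and of $G$, respectively.

A standard contraction lets us work on a fixed vertex set. It will matter that the constant below does not depend on $P$.

\begin{lemma}\label{lem:contract}
Let $f\colon\Gamma\to\Lambda$ be a quasi-isometry, where $\Gamma$ has bounded degree. There is an integer $s$ such that, for every connected subgraph $P\subseteq\Gamma$, some connected graph $H$ on $V(P)$ satisfies the following.
\begin{enumerate}
\item $H$ is obtained from a minor of $\Lambda$ by attaching leaves.
\item $H$ has maximum degree at most $s$, and $d_H\leq s\,d_P$.
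\item $d_\Gamma\leq s\,d_H$ on $V(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Y:=f(V(P))$. For each vertex of $B_\Lambda(Y,\lambda)\setminus Y$, select an edge to a vertex closer to $Y$. Contract the selected edges in $\Lambda[B_\Lambda(Y,\lambda)]$, obtaining a minor with vertex set $Y$. To form $H$, identify each $y\in Y$ with one of its preimages in $P$, and attach the other preimages to it as leaves.

If $uv\in E(P)$, then a geodesic from $f(u)$ to $f(v)$ has length at most $2\lambda$ and lies in $B_\Lambda(Y,\lambda)$, so $d_H(u,v)\leq2\lambda+2$. If $uv\in E(H)$, then $d_\Lambda(f(u),f(v))\leq2\lambda+1$, so $d_\Gamma(u,v)\leq\lambda(3\lambda+1)$. This also bounds the degree of $H$.
\end{proof}

Taking $P=\Gamma$ shows that a bounded-degree graph which is quasi-isometric to a planar graph is comparable to one.

\subsection{Ends and cuts}

Two rays belong to the same \emph{end} if no finite vertex set separates their tails. An end is \emph{thick} if it contains $n$ disjoint rays for every $n$. By a theorem of Halin, it then contains infinitely many; see \cite[Ch.~8]{Die}.

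\begin{theorem}[{\cite[Thm.~5.5]{KM08}}]\label{thm:thin}
If a connected, locally finite, quasi-transitive graph has no thick end, then it is quasi-isometric to a tree.
\end{theorem}

The next fact is well known. We include the usual argument, which also appears in \cite{Mac26}.

\begin{lemma}\label{lem:thick}
Let $P$ and $H$ be connected graphs on the same vertex set, where $H$ has bounded degree and $d_H\leq s\,d_P$. If $P$ has a thick end, then so does $H$.
\end{lemma}

\begin{proof}
Replace each edge of $P$ by a path of length at most $s$ in $H$. For some $c$, every vertex lies on at most $c$ of these paths. So each ray of $P$ becomes a walk containing a ray of $H$, and rays in one end give rays in one end. Hence some end $\xi$ of $H$ contains, for each $n$, a family of $cn$ rays using no vertex more than $c$ times. Fewer than $n$ vertices cannot meet all these rays, so by Menger's theorem and K\"onig's lemma their union contains $n$ disjoint rays. Each of these meets a member of the family infinitely often, and so lies in $\xi$.
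\end{proof}

A set $A\subseteq V(\Gamma)$ is a \emph{$k$-cut} if $|\delta_\Gamma A|\leq k$. It is \emph{tight} if both $A$ and its complement induce nonempty connected subgraphs.

\begin{proposition}[{\cite[Prop.~4.1]{TW93}}]\label{prop:tight}
In a connected, locally finite graph $\Gamma$, each edge lies in $\delta_\Gamma A$ for only finitely many tight $k$-cuts $A$. In particular, if $\Gamma$ is quasi-transitive, then it has finitely many $\Aut(\Gamma)$-orbits of tight $k$-cuts.
\end{proposition}

We state the Dicks--Dunwoody theorem in terms of its structure tree; see also \cite[Secs.~6--7]{TW93}. A \emph{half-tree} of a tree $T$ is a component of $T-e$ for some edge $e$.

\begin{theorem}[{\cite[Thm.~II.2.20]{DD89}}]\label{thm:tree}
Let $\Gamma$ be a connected, locally finite graph, and let $k\geq1$. There are a tree $T$ with an action of $\Aut(\Gamma)$ and an equivariant map $\nu\colon V(\Gamma)\to V(T)$ such that the preimages of the half-trees are tight $k$-cuts, and every $k$-cut is a finite Boolean combination of these preimages.
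\end{theorem}

\subsection{Disjoint paths}

For $W\subseteq V(G)$, let $G\ominus W$ be the graph obtained from $G-W$ by making $N_G(A)$ a clique for each component $A$ of $G[W]$. Thus two vertices outside $W$ are adjacent in $G\ominus W$ exactly when some path of $G$ joins them and has all its inner vertices in $W$. We need only the following weak form of the two paths theorem.

\begin{theorem}[{\cite[(4.1)]{Sey80}, \cite{Tho80}}]\label{thm:twopaths}
Let $a,b,a',b'$ be distinct vertices of a finite graph $G$, and suppose that every $a$--$b'$ path meets every $a'$--$b$ path. Then there is $W\subseteq V(G)\setminus\{a,b,a',b'\}$ such that $G\ominus W$ is planar and each component of $G[W]$ has at most three neighbours.
\end{theorem}

\section{Finding planar balls}\label{sec:balls}

The aim of this section is the following theorem, which is our only use of the excluded minor.

\begin{theorem}\label{thm:balls}
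Let $H$ be a connected, locally finite graph with a thick end and no $K_\omega$ minor. For every integer $r\geq0$, there are $x\in V(H)$ and $W\subseteq V(H)$ such that:
\begin{enumerate}
\item each component of $H[W]$ has at most three neighbours and has infinite complement in $H$;
\item the set $B_H(x,r)\setminus W$ induces a planar subgraph of $H\ominus W$.
\end{enumerate}
\end{theorem}

We first restate the two paths theorem for rays. Let $R,R'$ be disjoint rays, and choose vertices $a$ strictly before $b$ on $R$, and $a'$ strictly before $b'$ on $R'$. A \emph{crossing} of $R$ and $R'$ is a pair of disjoint paths, one from $a$ to $b'$ and one from $a'$ to $b$, which meet $R\cup R'$ only within the segments $aRb$ and $a'R'b'$. Replacing the segments by these paths exchanges the tails of the two rays.

\begin{lemma}\label{lem:tworays}
Let $R,R'$ be disjoint rays with no crossing in a countable graph $D$. Then there is $W\subseteq V(D)$ such that $D\ominus W$ is planar, and each component of $D[W]$ has at most three neighbours and misses $R$ or $R'$.
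\end{lemma}

\begin{proof}
Exhaust $D$ by finite induced subgraphs $F_1\subseteq F_2\subseteq\cdots$, each meeting both rays in initial segments with at least two vertices. Apply Theorem~\ref{thm:twopaths} to $F_n$ and the four endpoints of these segments, obtaining $W_n$. No component of $F_n[W_n]$ meets both segments, since it would have two neighbours on each.

Pass to a subsequence along which $W_n$ converges pointwise to a set $W$. Every finite subgraph of $D\ominus W$ lies in $F_n\ominus W_n$ for large $n$, so $D\ominus W$ is planar. If a component of $D[W]$ had four neighbours or met both rays, finitely many vertices would witness this, and the same would hold for a component of some $F_n[W_n]$.
\end{proof}

For the rest of the section, fix $H$ as in Theorem~\ref{thm:balls} and a thick end $\xi$. A \emph{system} is a finite set $\cR$ of disjoint rays in $\xi$. A \emph{link} is a path joining two distinct rays of $\cR$ with no inner vertex on any ray of $\cR$. The \emph{ray graph} \cite{BEE23} has vertex set $\cR$, and two rays are adjacent if no finite vertex set meets all links between them. It is unchanged by passing to tails.

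Call a finite set $S\subseteq V(H)$ \emph{large} if it meets each ray of $\cR$ in an initial segment and meets every link between non-adjacent rays. Every finite set lies in a large one. If $S$ is large, then the rays visited in turn by a path in $H-S$ form a walk in the ray graph. In particular, ray graphs are connected.

\begin{lemma}\label{lem:neighbours}
There is an integer $\ell$ such that, in the ray graph of any system, every connected set of vertices has fewer than $\ell$ neighbours.
\end{lemma}

\begin{proof}
The neighbours of a connected set $\mathcal C$ form a system whose own ray graph is complete, because links between them can be routed along the rays of $\mathcal C$. So if the lemma fails, there are systems of every size with complete ray graph. We use these to build a $K_\omega$ minor.

At stage $n$ we have disjoint, finite, connected, pairwise adjacent sets $V_1,\dots,V_n$, and a system $Q_1,\dots,Q_n$ such that $Q_i$ meets $V^*:=V_1\cup\dots\cup V_n$ only in its first vertex $u_i\in V_i$. Any ray in $\xi$ provides stage $1$. Given stage $n$, take a system $R_1,\dots,R_{n+1}$ in $H-V^*$ with complete ray graph. Since all our rays lie in $\xi$, there are disjoint finite connected subgraphs $L_1,\dots,L_n$ of $H-V^*$, each meeting every $Q_i$ and every $R_j$.

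Let $F$ be the union of the $L_h$, initial segments of $Q_1,\dots,Q_n$ meeting every $L_h$, and initial segments of $R_1,\dots,R_n$ ending at vertices $w_1,\dots,w_n$. Choose the $w_j$ last, so that the tail $w_jR_j$ meets $F$ only in $w_j$. Any set of fewer than $n$ vertices misses one of the $L_h$, one $Q$-segment and one $R$-segment. By Menger's theorem, after relabelling the $R_j$, the graph $F$ contains disjoint paths from $u_i$ to $w_i$ for $1\leq i\leq n$. Add the $i$th path to $V_i$, and put $V_{n+1}:=\{w_{n+1}\}$, where $w_{n+1}R_{n+1}$ is a tail avoiding $F$.

For all $i<j\leq n+1$, choose a link between $w_iR_i$ and $w_jR_j$, so that these links are disjoint from each other and from $V_1,\dots,V_{n+1}$. Add its inner vertices to $V_i$. Finally, extend each $V_i$ along $R_i$ until it contains all endpoints of links on that ray. With the remaining tails, this is stage $n+1$. The sets $V_i$ only grow, and their unions over all stages are the branch sets of a $K_\omega$ minor, a contradiction.
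\end{proof}

The same bound prevents too many disjoint strips from containing crossings arbitrarily far out.

\begin{lemma}\label{lem:strip}
For every $m\geq1$, there are a system $\cR$, a large set $S$, and an induced path $I=R_{-m}\cdots R_m$ of degree-two vertices in the ray graph, such that $R_{-m}-S$ and $R_m-S$ have no crossing in
\[
D:=H-S-\bigcup_{R\in\cR\setminus I}V(R).
\]
\end{lemma}

\begin{proof}
Ray graphs are connected and have maximum degree less than $\ell$. They can be arbitrarily large, since $\xi$ is thick, so they contain arbitrarily long geodesics. A geodesic has fewer than $\ell$ neighbours, so fewer than $\ell^2$ of its vertices have a neighbour outside it. The ray graph of some system $\cR$ therefore contains an induced path
\[
Z_0\,I_1\,Z_1\,I_2\cdots I_\ell\,Z_\ell
\]
of degree-two vertices, where each $Z_j$ is a single ray and each $I_j$ is a subpath with $2m+1$ vertices. Let $U_j$ and $U_j'$ be the first and last rays of $I_j$. Suppose that no $I_j$ is as required. Then, for every $j$ and every large set $S$, there is a crossing of $U_j$ and $U_j'$ avoiding $S$ and the rays of $\cR\setminus I_j$.

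We make choices in infinitely many rounds. In each round, for each $j$ in turn, choose a link from $Z_{j-1}$ to $U_j$, a link from $U_j'$ to $Z_j$, and a crossing of $U_j$ and $U_j'$ as above. Make each choice outside a large set containing all earlier choices. Then the chosen objects are disjoint. Moreover, as large sets meet rays in initial segments, the two segments belonging to a crossing avoid every other chosen object.

Reroute $U_j$ and $U_j'$ along all their chosen crossings. This gives two rays $Q_j$ and $Q_j'$ which change sides once per round. The rays $Z_j,Q_j,Q_j'$ together form a system, and the chosen links are links of this system. Each of $Q_j,Q_j'$ is joined by infinitely many of them to $Z_{j-1}$, and by infinitely many to $Z_j$. In the new ray graph, the path $Z_0Q_1Z_1\cdots Q_\ell Z_\ell$ thus has the $\ell$ neighbours $Q_1',\dots,Q_\ell'$, contradicting Lemma~\ref{lem:neighbours}.
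\end{proof}

The ball we want lies far along the middle of this strip.

\begin{proof}[Proof of Theorem~\ref{thm:balls}]
Apply Lemma~\ref{lem:strip} with $m=r+3$. Since $S$ is large and the vertices of $I$ have degree two,
\begin{equation}\label{eq:wide}
\text{a path in $H-S$ from $R_0$ to a ray of $\cR\setminus I$ meets at least $r+4$ rays of $I$.}
\end{equation}
Apply Lemma~\ref{lem:tworays} to $R_{-m}-S$ and $R_m-S$ in $D$, obtaining a set $W_0$. Call the components of $D[W_0]$ \emph{pieces}.

Let $A$ be a piece. As $N_D(A)$ is finite, each ray of $I$ has a tail inside $A$ or a tail outside $A$. Consecutive rays of $I$ are joined by infinitely many disjoint links in $D$, so the same alternative holds for all of them. Since $A$ misses $R_{-m}$ or $R_m$, every ray of $I$ has a tail outside $A$. Hence each ray of $I$ which meets $A$ also meets $N_D(A)$, and so $A$ meets at most three rays of $I$.

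Only finitely many pieces have a neighbour in $S$. Choose $x\in R_0$ outside these pieces, at distance more than $r$ in $H$ from $S$ and from $N_D(A)$ for each such piece $A$. By \eqref{eq:wide}, every path of length at most $r$ from $x$ lies in $D$. Thus $B:=B_H(x,r)$ lies in $D$ and meets no piece with a neighbour in $S$.

Let $A$ be a piece meeting $B$. We claim that $N_H(A)=N_D(A)$. Otherwise $A$ has a neighbour $y\notin S$ on a ray of $\cR\setminus I$. Follow a shortest path from $x$ to $A$, and continue through $A$ to $y$. This path lies in $H-S$ and meets at most $r+3$ rays of $I$, contrary to \eqref{eq:wide}.

Let $W$ be the union of the pieces meeting $B$. These pieces are the components of $H[W]$, and they satisfy (1). By the claim, the subgraph of $H\ominus W$ induced by $B\setminus W=B\setminus W_0$ is contained in the planar graph $D\ominus W_0$. This gives (2).
\end{proof}

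\section{Splitting along small cuts}\label{sec:split}

To use Theorem~\ref{thm:balls}, we need the components of $H[W]$ to be small. The following property will ensure this.

\begin{definition}[Solid graph]
A connected graph is \emph{$k$-solid} if there is $M\geq1$ such that, for every $k$-cut $A$, either $A$ or its complement has at most $M$ vertices.
\end{definition}

We now split a quasi-transitive graph into $k$-solid parts. The construction is a standard use of the structure tree; compare \cite[Sec.~7]{TW93} and \cite{Mac23,Mac26}. We give a full proof of the form we need.

\begin{proposition}\label{prop:split}
Let $\Gamma$ be a connected, locally finite, quasi-transitive graph, and let $k\geq1$. There are a tree $T$ and connected quasi-transitive subgraphs $P_t\subseteq\Gamma$ for $t\in V(T)$, of finitely many isomorphism types, with the following properties.
\begin{enumerate}
\item There is $L$ such that $d_{P_t}\leq L\,d_\Gamma$ on $V(P_t)$ for every $t$.
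\item Every $P_t$ is $k$-solid.
\item $\Gamma$ is quasi-isometric to a bounded-degree graph $\widetilde\Gamma$, obtained from the disjoint union of the $P_t$ by adding one edge between $P_t$ and $P_u$ for each $tu\in E(T)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $T$ and $\nu$ from Theorem~\ref{thm:tree}. Let $T(v,i)$ be the finite subtree spanned by $\nu(B_\Gamma(v,i))$, and put $X_t:=\{v:t\in T(v,1)\}$. This set is nonempty. Call the preimages of the components of $T-t$ the \emph{branches} at $t$. They are disjoint tight $k$-cuts covering $V(\Gamma)\setminus X_t$. A vertex of a branch $C$ lies in $X_t$ exactly when it has a neighbour outside $C$, so $|C\cap X_t|\leq k$.

Consider families of edge-disjoint nontrivial paths in $\Gamma[C]$ with endpoints in $C\cap X_t$. By local finiteness, only finitely many lists of pairs of endpoints occur. By Proposition~\ref{prop:tight}, there are finitely many orbits of branches. So there is an integer $\rho\geq1$, independent of $t$ and $C$, such that any such family can be replaced by one which joins the same pairs using paths of length at most $\rho$. Define
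\[
P_t:=\Gamma[B_\Gamma(X_t,\rho)].
\]
Then $v\in V(P_t)$ if and only if $t\in T(v,\rho+1)$, because this subtree is the union of the $T(w,1)$ over $w\in B_\Gamma(v,\rho)$. There are finitely many $\Aut(\Gamma)$-orbits of such pairs $(v,t)$. Hence the $P_t$ fall into finitely many orbits, and the stabiliser of $t$ acts quasi-transitively on $P_t$.

Given edge-disjoint paths with endpoints in $X_t$, cut them at their vertices in $X_t$. Each resulting subpath lies in a branch or is a single edge of $\Gamma[X_t]$. Replacing the subpaths in each branch as above proves the following.
\begin{itemize}
\item[$(*)$] Edge-disjoint paths in $\Gamma$ with endpoints in $X_t$ can be replaced by edge-disjoint paths in $P_t$ with the same endpoints, each at most $\rho$ times as long.
\end{itemize}
In particular, $P_t$ is connected and $d_{P_t}\leq2\rho+\rho(d_\Gamma+2\rho)$, which gives (1).

For (2), we may assume that $P_t$ is infinite. We first show that every $k$-cut $A$ of $P_t$ is finite or cofinite. By $(*)$, there are no $k+1$ edge-disjoint paths in $\Gamma$ from $X_t\cap A$ to $X_t\setminus A$. Menger's theorem gives a $k$-cut $A'$ of $\Gamma$ with $A'\cap X_t=A\cap X_t$. The preimage of any half-tree, or else its complement, lies in a branch at $t$. So these preimages meet $X_t$ in finite or cofinite subsets, and the same is true of their Boolean combination $A'$. After complementing if necessary, $A\cap X_t$ is finite. Every vertex of $A$ is within distance $\rho$ of $A\cap X_t$ or of an edge of $\delta_{P_t}A$, so $A$ is finite.

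Now let $A$ be a finite $k$-cut of $P_t$, and let $K$ be an infinite component of $P_t-A$. Then $K$ is a $k$-cut, so it is cofinite. The graph $P_t-K$ contains $A$ and has at most $k$ components, each a finite tight $k$-cut of $P_t$. Their sizes are bounded by Proposition~\ref{prop:tight} applied to $P_t$. This proves (2).

For (3), each edge $tu$ of $T$ determines a partition of $V(\Gamma)$ into two tight $k$-cuts. Let $E_{tu}$ be the set of edges between them. By Proposition~\ref{prop:tight}, the sets $E_{tu}$ have bounded diameter in $\Gamma$. Choose an endpoint $x_{tu}$ of an edge of $E_{tu}$. It lies in $X_t\cap X_u$, and we form $\widetilde\Gamma$ by joining its copies in $P_t$ and $P_u$.

The natural map $\widetilde\Gamma\to\Gamma$ is $1$-Lipschitz, and every vertex and edge of $\Gamma$ lifts. The fibre over $v$ is indexed by the subtree $T(v,\rho+1)$, which has bounded size. Thus $\widetilde\Gamma$ has bounded degree, and the map is a quasi-isometry provided its fibres have bounded diameter. If $tu$ is an edge of $T(v,\rho+1)$, then $B_\Gamma(v,\rho+1)$ contains an edge of $E_{tu}$, so $d_\Gamma(v,x_{tu})$ is bounded. By (1), the copies of $v$ in $P_t$ and $P_u$ are at bounded distance in $\widetilde\Gamma$, as required.
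\end{proof}

\section{Passing to a limit}\label{sec:limit}

We now prove Theorem~\ref{thm:main}. First we record what Theorem~\ref{thm:balls} says about solid graphs.

\begin{lemma}\label{lem:solid}
For every integer $s\geq1$, there is $k$ with the following property. Let $P$ be a $k$-solid graph with a thick end. Let $H$ be a connected graph on $V(P)$ with no $K_\omega$ minor, with maximum degree at most $s$, and with $d_H\leq s\,d_P$. Then there is $c$ such that, for every $r$, some graph $H_r$ which is $c$-comparable to $H$ induces a planar graph on some ball $B_H(x_r,r)$.
\end{lemma}

\begin{proof}
Balls of radius $s$ in $H$ have at most $b:=(s+1)^s$ vertices. Put $k:=3b^2$, and let $M$ witness that $P$ is $k$-solid. By Lemma~\ref{lem:thick}, we may apply Theorem~\ref{thm:balls} to $H$ and $r$, obtaining $x_r$ and $W$.

Let $A$ be a component of $H[W]$. The endpoints of an edge of $\delta_PA$ are joined in $H$ by a path of length at most $s$. This path contains one of the at most three vertices $z\in N_H(A)$, and both endpoints lie in $B_H(z,s)$. Hence $A$ is a $k$-cut of $P$. Its complement is infinite, so $|A|\leq M$.

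Form $H_r$ from $H\ominus W$ by attaching the vertices of each such $A$ as leaves to one vertex of $N_H(A)$. The endpoints of an edge of $H$ are at distance at most $2$ in $H_r$, and those of an edge of $H_r$ are at distance at most $M+1$ in $H$. So we may take $c:=M+1$. The graph induced by $H_r$ on $B_H(x_r,r)$ arises from a planar graph by adding leaves and isolated vertices, and is therefore planar.
\end{proof}

\begin{mainagain}
Let $\Gamma$ be a connected, locally finite, quasi-transitive graph. If some graph quasi-isometric to $\Gamma$ has no $K_\omega$ minor, then some graph quasi-isometric to $\Gamma$ is planar.
\end{mainagain}

\begin{proof}
Let $f\colon\Gamma\to\Lambda$ be a quasi-isometry, where $\Lambda$ has no $K_\omega$ minor. Take $s$ from Lemma~\ref{lem:contract}, then $k$ from Lemma~\ref{lem:solid}, and then the parts $P_t$ from Proposition~\ref{prop:split}. We show that each part $P$ is comparable to a planar graph. If $P$ has no thick end, this follows from Theorem~\ref{thm:thin} and the remark after Lemma~\ref{lem:contract}.

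Suppose that $P$ has a thick end, and let $H$ be the graph on $V(P)$ given by Lemma~\ref{lem:contract}. It has no $K_\omega$ minor, and it is comparable to $P$ because $d_H\leq s\,d_P$ and $d_P\leq L\,d_\Gamma\leq Ls\,d_H$. Lemma~\ref{lem:solid} now gives graphs $H_r$, all $c'$-comparable to $P$ for a single constant $c'$, such that $H_r$ induces a planar graph on $B_P(x_r,r/s)$. After passing to a subsequence and moving each $H_r$ by an automorphism of $P$, we may assume that all the $x_r$ are equal.

Each $H_r$ is a subgraph of the locally finite graph $P^{c'}$, which joins vertices at distance at most $c'$ in $P$. Along a further subsequence, the edge sets of the $H_r$ converge pointwise to that of a graph $H_\infty\subseteq P^{c'}$. For each $uv\in E(P)$, there are only finitely many $u$--$v$ paths of length at most $c'$ in $P^{c'}$. Every $H_r$ contains one, so $H_\infty$ does too. Thus $H_\infty$ is $c'$-comparable to $P$. Each finite subgraph of $H_\infty$ lies in $H_r[B_P(x_r,r/s)]$ for some $r$, so $H_\infty$ is planar.

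Finally, replace each $P_t$ in $\widetilde\Gamma$ by a comparable planar graph. The constants can be chosen uniformly, as there are finitely many isomorphism types of parts. The resulting graph is comparable to $\widetilde\Gamma$, and hence quasi-isometric to $\Gamma$. It is planar because every edge between two parts is a bridge.
\end{proof}

\section{Extending to regular maps}\label{sec:regular}

Property (3) of Lemma~\ref{lem:contract} was used only to take the limit on a fixed vertex set. Relabelling the vertices avoids this, and gives our second theorem.

\begin{regagain}
Let $\Gamma$ be a connected, locally finite, quasi-transitive graph. If $\Gamma$ has a regular map to a bounded-degree graph with no $K_\omega$ minor, then $\Gamma$ is almost planar.
\end{regagain}

\begin{proof}
Let $f\colon\Gamma\to\Lambda$ be the given map, with integer Lipschitz constant $\lambda$. The construction in Lemma~\ref{lem:contract} still gives (1) and (2), with $s$ independent of $P$. Indeed, adjacent vertices of $H$ have images at distance at most $2\lambda+1$, and this bounds the degree of $H$ since $\Lambda$ has bounded degree and $f$ has bounded fibres. Choose $k$ and the parts $P_t$ as before. We show that each part $P$ has an injective Lipschitz map to a connected, bounded-degree, planar graph. If $P$ has no thick end, then it is again comparable to a planar graph, which suffices.

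Otherwise, Lemma~\ref{lem:solid} gives graphs $H_r$ on $V(P)$ of uniformly bounded degree, such that $d_{H_r}\leq cs\,d_P$ and $B_{H_r}(x_r,r/c)$ induces a planar subgraph of $H_r$. As before, we may assume that $x_r=x$ for all $r$. Choose a bijection $\varphi_r\colon V(P)\to\mathbb N$ listing the vertices in order of their distance from $x$ in $H_r$. For each $n$, the first $n$ vertices lie in $B_{H_r}(x,n)$, and the labels in this ball are bounded independently of $r$. Along a subsequence, the maps $\varphi_r$ therefore converge pointwise to an injection $\varphi$, and the graphs $\varphi_r(H_r)$ converge to a connected, bounded-degree, planar graph $\Pi$ on $\mathbb N$. For $uv\in E(P)$, the $u$--$v$ paths of length at most $cs$ in the $H_r$ use labels from a fixed finite set, so one of them survives in $\Pi$. Hence $\varphi\colon P\to\Pi$ is $cs$-Lipschitz.

Choose these maps with uniform constants for all parts, and join their targets by edges corresponding to the edges between parts in $\widetilde\Gamma$. This gives an injective Lipschitz map from $\widetilde\Gamma$ to a bounded-degree planar graph. Its composition with a quasi-isometry $\Gamma\to\widetilde\Gamma$ is regular.
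\end{proof}

\end{document}
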